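\documentclass[a4paper]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\amin}{a_{\min}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the minimax rate of estimation for invariant densities of diffusions over anisotropic H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary diffusion in $\R^d$, $d\ge2$, is observed continuously on $[0,T]$, and its invariant density has anisotropic H\"older smoothness $\beta_1\le\dots\le\beta_d$. Amorino and Gloter found the minimax rate for the pointwise quadratic risk in this problem. For $d\ge3$ it contains a logarithm exactly when $\beta_2<\beta_3$, and for $d=2$ it is $\log T/T$. We give a short and self-contained proof of their theorem. The upper bound comes from It\^o's formula applied to explicit radial functions, and needs no transition density estimate, mixing inequality or functional inequality. The lower bound comes from an average of dyadic bumps. One variance bound and one pair of hypotheses cover all the cases.
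\end{abstract}

\section{Introduction}

This paper concerns the estimation of the invariant density $\pi$ of the $d$-dimensional diffusion
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t a(X_s)\,dW_s
\end{equation}
from one stationary trajectory $(X_t)_{0\le t\le T}$. The process may be non-reversible, the drift may be unbounded, and the diffusion matrix may depend on the position.

In dimension one the parametric rate is attainable; see Kutoyants \cite{Kut}. In higher dimension, Dalalyan and Reiss \cite{DR} showed for reversible diffusions that kernel estimators converge faster than they do with independent data. Strauch \cite{Str} extended this to anisotropic classes and adaptive estimation. Dexheimer, Strauch and Trottner \cite{DST} treated general Markov processes under a heat kernel bound and a mixing assumption. For diffusions with jumps, Amorino \cite{Amo} obtained upper and lower bounds that agree up to a logarithm, and Amorino and Nualart \cite{AN} studied dimensions one and two.

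The exact rate for \eqref{eq:sde} is due to Amorino and Gloter \cite{AG}. Order the smoothness indices as $\beta_1\le\dots\le\beta_d$. For $d\ge3$ put
\[
\frac1{\bar\beta_3}=\frac1{d-2}\sum_{i\ge3}\frac1{\beta_i},\qquad \gamma=\frac{2\bar\beta_3}{2\bar\beta_3+d-2}.
\]
Their theorem states that the minimax quadratic risk at a point is of order
\begin{equation}\label{eq:rate}
v_T=\begin{cases}
(\log T/T)^{\gamma}&\text{if } d\ge3 \text{ and }\beta_2<\beta_3,\\
(1/T)^{\gamma}&\text{if } d\ge3 \text{ and }\beta_2=\beta_3,\\
\log T/T&\text{if } d=2,
\end{cases}
\end{equation}
and that a kernel estimator attains it.

The upper bound in \cite{AG} rests on the Gaussian transition density estimates of Menozzi, Pesce and Zhang \cite{MPZ}, and on a mixing inequality that is uniform in the coefficients. The latter is derived from the Lyapunov--Poincar\'e theory of Bakry, Cattiaux and Guillin \cite{BCG} and a smoothing of the coefficients. The covariance integral is then cut into as many as four time ranges, with three cases for $d\ge3$ and a separate argument for $d=2$. The lower bound has three proofs, which use two kinds of bump.

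We prove the whole of this theorem by a shorter route. For $0<h_1\le\dots\le h_d\le1$ define
\begin{equation}\label{eq:Phi}
\Phi(h)=\frac{1+\log(h_3/h_2)}{h_3\cdots h_d},\qquad\text{where } h_3:=1 \text{ if } d=2.
\end{equation}
We show that the kernel estimator with bandwidth $h$ has variance at most $C\Phi(h)/T$. We also exhibit a bump of height one, varying on scales at least $h_1,\dots,h_d$, whose Dirichlet energy is at most $C/\Phi(h)$. Both halves of the theorem follow on choosing $h_i=v_T^{1/(2\beta_i)}$. The logarithm in \eqref{eq:rate} counts the dyadic scales between $h_2$ and $h_3$.

The variance bound is short because we integrate in time from the start and work with the resolvent. Unlike the transition density, the resolvent can be bounded on both sides by a single computation with radial test functions. Its upper bound produces $\Phi(h)$, and its lower bound gives all the uniform ergodicity we need. Besides the basic theory of Lipschitz equations, we quote only It\^o's formula, Girsanov's theorem, Pinsker's inequality and the form of the invariant law for a gradient drift.

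The devices we combine have classical origins. Radial comparison for operators in non-divergence form goes back to Gilbarg and Serrin \cite{GS}, and Bass \cite{Bass} estimated Green functions by stochastic comparison; see Chen and Wang \cite{CW} for sharp results. Lemma \ref{lem:osc} is a bound of Glynn--Meyn type \cite{GM}, and its proof adapts the argument of Hairer and Mattingly \cite{HM} for Harris' theorem. Controlling the variance of an additive functional by the resolvent is a standard method \cite{KV,Set}. Our bump is a dyadic form of the logarithmic cut-off in the plane, whose use for this problem is an idea of \cite{AG}.

Our statements contain the upper and lower bounds of \cite{AG} (Theorems 1, 2 and 7--9 there) and are slightly stronger. The upper bound holds with one constant for all points of $\R^d$. The lower bound needs only $\beta_1>0$ and $\beta_2\ge2$, whereas \cite{AG} assumes $\beta_2>2$ and, in one case, $\beta_1>1$. We do not revisit the adaptive procedures of \cite{AG}.

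Section \ref{s:model} sets out the model and two lemmas on the resolvent. Section \ref{s:upper} presents the estimator and the upper bound, and Section \ref{s:lower} the lower bound. These bounds are proved in Sections \ref{s:pfupper} and \ref{s:pflower}. The appendix contains the proofs of the three lemmas.

\section{Model assumptions}\label{s:model}

Let $d\ge2$. In \eqref{eq:sde}, $W$ is a $d$-dimensional Brownian motion independent of $X_0$. We write $\tilde a=aa^T$, $|\cdot|$ for the Euclidean and operator norms, $D_i$ for the $i$-th partial derivative, and $\jp z=(1+|z|^2)^{1/2}$. The assumptions are those of \cite{AG}, and all the constants in them are positive.

\medskip\noindent\textbf{A1}: \textit{The coefficients $a,b$ are $C^1$, $|b(0)|\le b_0$, and everywhere on $\R^d$}
\[
|a|\le a_0,\qquad \tilde a\ge\amin^2 I,\qquad |D_ia|\le a_1,\qquad |D_ib|\le b_1\qquad(1\le i\le d).
\]
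\textbf{A2 (Drift condition)}: \textit{$z\cdot b(z)\le-\tilde C|z|$ whenever $|z|\ge\tilde\rho$.}

\medskip
We denote the invariant law by $\mu(dz)=\pi(z)\,dz$, and $\E$ refers to the stationary process.

\begin{definition}
Let $\beta,\mathcal L\in(0,\infty)^d$, and let $m_i$ be the largest integer strictly less than $\beta_i$. The class $\mathcal H_d(\beta,\mathcal L)$ consists of the functions $\varphi$ on $\R^d$ such that, for every $i$,
\[
\|D_i^m\varphi\|_\infty\le\mathcal L_i\quad(0\le m\le m_i),\qquad
\|D_i^{m_i}\varphi(\cdot+te_i)-D_i^{m_i}\varphi\|_\infty\le\mathcal L_i|t|^{\beta_i-m_i}\quad(t\in\R).
\]
\end{definition}

\begin{definition}
The class $\Sigma=\Sigma(\beta,\mathcal L,\amin,b_0,a_0,a_1,b_1,\tilde C,\tilde\rho)$ consists of the pairs $(a,b)$ that satisfy A1--A2 with these constants and whose invariant density lies in $\mathcal H_d(\beta,2\mathcal L)$.
\end{definition}

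Throughout, $0<\beta_1\le\dots\le\beta_d$. The letters $c,C$ denote positive constants that may vary from line to line. Unless stated otherwise, they depend only on $d$, the parameters of $\Sigma$ and the kernel $K$ introduced below. In particular, they are uniform in $(a,b)$.

Let $(P_t)$ be the semigroup of $X$. Its generator and resolvent are
\[
A\psi=\tfrac12\tr(\tilde a\,\nabla^2\psi)+b\cdot\nabla\psi,\qquad R_\lambda f=\int_0^\infty e^{-\lambda t}P_tf\,dt .
\]
The operator $R:=R_1$ is a Markov kernel, which we write as $R(z,dy)$. It\^o's formula gives
\begin{equation}\label{eq:ito}
R(\psi-A\psi)=\psi\quad\text{and}\quad\mu(A\psi)=0\qquad\text{for }\psi\in C_c^2(\R^d).
\end{equation}
The next two lemmas, proved in the appendix, involve the functions
\[
V(z)=\exp\Big(\frac{\tilde C}{2a_0^2}\jp z\Big),\qquad G(z)=\int_{|z|\wedge1}^1s^{1-d}\,ds .
\]

\begin{lemma}\label{lem:lyap}
Under A1--A2, $RV\le(1-c)V+C$ and $\mu(V^2)\le C$.
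\end{lemma}

\begin{lemma}\label{lem:green}
Under A1--A2, the following inequalities between measures hold.
\begin{enumerate}
\item[(i)] $R(z,dy)\le C\big(G(z-y)+\jp y^d\big)\,dy$ for every $z\in\R^d$, and $\mu(dy)\le C\jp y^dV(y)^{-2}\,dy$.
\item[(ii)] For each open ball $B$ there is $c_B>0$, uniform in $(a,b)$, such that $R(z,dy)\ge c_B\one_B(y)\,dy$ for every $z\in B$.
\end{enumerate}
\end{lemma}

\section{Estimator and upper bounds}\label{s:upper}

Fix a bounded measurable kernel $K$, supported in $[-1,1]$, with $\int K=1$ and $\int t^lK(t)\,dt=0$ for the integers $1\le l\le\beta_d$. For $h\in(0,1]^d$ the estimator is
\[
\hat\pi_{h,T}(x)=\frac1T\int_0^T\mathbb K_h(x-X_t)\,dt,\qquad \mathbb K_h(z)=\prod_{i=1}^d\frac1{h_i}K\Big(\frac{z_i}{h_i}\Big).
\]
The following lemma takes the place of a uniform mixing inequality. Its right-hand side involves $\|Rf\|_\infty$, which for a narrow kernel is much smaller than $\|f\|_\infty$.

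\begin{lemma}\label{lem:osc}
Under A1--A2, for every bounded measurable $f$ and every $\lambda\in(0,1]$,
\[
|R_\lambda f-\mu(R_\lambda f)|\le C\,\|Rf\|_\infty\,V .
\]
\end{lemma}

\subsection{Upper bounds}

For $T\ge3$, with $v_T$ as in \eqref{eq:rate}, we use the bandwidth
\begin{equation}\label{eq:band}
h_i^*=\delta^{1/\beta_i}\quad(1\le i\le d),\qquad\text{where }\delta=\sqrt{v_T}<1 .
\end{equation}

\begin{theorem}\label{th:upper}
Let $d\ge2$. For every choice of the parameters of $\Sigma$ there is $C>0$ such that, for all $T\ge3$,
\[
\sup_{x\in\R^d}\ \sup_{(a,b)\in\Sigma}\E\big[|\hat\pi_{h^*,T}(x)-\pi(x)|^2\big]\le Cv_T .
\]
\end{theorem}

The main step is a variance bound, which assumes no smoothness of $\pi$.

\begin{proposition}\label{prop:var}
Under A1--A2, for all $x\in\R^d$, $T\ge1$ and $0<h_1\le\dots\le h_d\le1$,
\[
\Var\big(\hat\pi_{h,T}(x)\big)\le C\,\frac{\Phi(h)}T .
\]
\end{proposition}

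To see why \eqref{eq:band} is the right bandwidth, set $\sigma=\sum_{i\ge3}1/\beta_i$. When $d=2$, set $\sigma=0$ and $1/\beta_3=0$. Then
\[
\Phi(h^*)=\delta^{-\sigma}\Big[1+\Big(\frac1{\beta_2}-\frac1{\beta_3}\Big)\log\frac1\delta\Big].
\]
Note that $\gamma=2/(2+\sigma)$ for $d\ge3$. In the second case of \eqref{eq:rate}, the bracket and $T\delta^{2+\sigma}$ both equal $1$. In the other two cases, the bracket is of order $\log T$ and $T\delta^{2+\sigma}=\log T$. So in every case
\begin{equation}\label{eq:balance}
c\,T\delta^2\le\Phi(h^*)\le C\,T\delta^2 .
\end{equation}

\section{Lower bounds}\label{s:lower}

For $x_0\in\R^d$, the minimax risk is
\[
\mathcal R_T=\inf_{\tilde\pi_T}\ \sup_{(a,b)\in\Sigma}\E\big[(\tilde\pi_T(x_0)-\pi(x_0))^2\big],
\]
where $\tilde\pi_T$ ranges over all estimators based on $(X_t)_{0\le t\le T}$.

\begin{theorem}\label{th:lower}
Let $d\ge2$ and $\beta_2\ge2$. Let $\mathcal L\in(0,\infty)^d$, $0<\amin\le a_0$ and $a_1,b_0,b_1>0$ be arbitrary. There exist $\tilde C,\tilde\rho>0$ such that, for every $x_0\in\R^d$ and some $c=c(x_0)>0$,
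\[
\mathcal R_T\ge c\,v_T\qquad\text{for all }T\ge3 .
\]
\end{theorem}

As observed in \cite{AG}, some restriction on $\tilde C$ and $\tilde\rho$ is unavoidable, since $\Sigma$ can be empty. Theorems \ref{th:upper} and \ref{th:lower} together identify $v_T$ as the minimax rate.

\section{Proof of the upper bounds stated in Section \ref{s:upper}}\label{s:pfupper}

\subsection{Proof of Proposition \ref{prop:var}}

\begin{proof}
$\bullet$ Reduction to the resolvent. Let $f$ be bounded and measurable, and put $\bar f=f-\mu(f)$. The process
\[
Y_s=\int_s^\infty e^{-(t-s)/T}\bar f(X_t)\,dt
\]
is stationary and absolutely continuous, with $Y_s'=Y_s/T-\bar f(X_s)$ almost everywhere. Hence
\[
\int_0^T\bar f(X_s)\,ds=Y_0-Y_T+\frac1T\int_0^TY_s\,ds ,
\]
and the left side has $L^2$ norm at most $3\|Y_0\|_{L^2}$. By stationarity, with $u=R_{1/T}f$,
\[
\E[Y_0^2]=T\int_0^\infty e^{-t/T}\Cov\big(f(X_0),f(X_t)\big)\,dt=T\int f\,\big(u-\mu(u)\big)\,d\mu .
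\]
Lemma \ref{lem:osc} therefore gives
\begin{equation}\label{eq:var}
\Var\Big(\frac1T\int_0^Tf(X_t)\,dt\Big)\le\frac CT\,\|Rf\|_\infty\,\mu(|f|V).
\end{equation}

$\bullet$ The potential of a box. Take $f=\mathbb K_h(x-\cdot)$. Then $|f|\le C\one_Q/|Q|$, where $Q=\prod_i[x_i-h_i,x_i+h_i]$ and $|Q|$ is its volume. For any $z$, we have $|Q\cap B(z,s)|/|Q|\le\prod_i s/(h_i\vee s)$. By Fubini's theorem,
\begin{align*}
\frac1{|Q|}\int_QG(z-y)\,dy&=\int_0^1s^{1-d}\,\frac{|Q\cap B(z,s)|}{|Q|}\,ds\le\int_0^1\frac{s\,ds}{\prod_{i=1}^d(h_i\vee s)}\\
&\le\frac1{\prod_{i\ge4}h_i}\int_0^1\frac{ds}{(h_2\vee s)(h_3\vee s)}\le\frac{2+\log(h_3/h_2)}{h_3\cdots h_d}\le2\Phi(h).
\end{align*}
Empty products equal $1$, and the convention $h_3=1$ makes this computation valid for $d=2$. Since $\Phi(h)\ge1$, Lemma \ref{lem:green}(i) yields
\[
\|Rf\|_\infty\le C\jp x^d\,\Phi(h),\qquad\mu(|f|V)\le C\jp x^d/V(x).
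\]
Insert these bounds in \eqref{eq:var} and note that $\jp x^{2d}/V(x)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:upper}}

\begin{proof}
Put $K_i\varphi(z)=\int K(t)\varphi(z-th_i^*e_i)\,dt$. Each $K_i$ has norm at most $\|K\|_1$ on bounded functions. Taylor's formula of order $m_i$ and the vanishing moments of $K$ give $\|K_i\pi-\pi\|_\infty\le C(h_i^*)^{\beta_i}=C\delta$. Thus
\[
|\E[\hat\pi_{h^*,T}(x)]-\pi(x)|=\Big|\sum_{i=1}^dK_1\cdots K_{i-1}(K_i\pi-\pi)(x)\Big|\le C\delta .
\]
By Proposition \ref{prop:var} and \eqref{eq:balance}, the variance is at most $C\delta^2$. So the risk is at most $C\delta^2=Cv_T$.
\end{proof}

\section{Proof of the lower bounds stated in Section \ref{s:lower}}\label{s:pflower}

\subsection{Proof of Theorem \ref{th:lower}}

We use the method of two hypotheses \cite[Chapter 2]{Tsy} and write $h=h^*$. Membership in a H\"older class will be checked through the following observation. If $0<l\le1$ and $\|D_i^m\varphi\|_\infty\le Fl^{-m}$ for $0\le m\le m_i+1$, then
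\begin{equation}\label{eq:holder}
\varphi\text{ satisfies the H\"older conditions in direction $i$ with constant }2Fl^{-\beta_i}.
\end{equation}
Indeed, an increment of $D_i^{m_i}\varphi$ of step $t$ is at most $2Fl^{-m_i}\min(1,|t|/l)\le2Fl^{-\beta_i}|t|^{\beta_i-m_i}$.

\begin{proof}
$\bullet$ Link between the drift and the invariant density. Take $a=\amin I$, which meets the conditions on $a$ in A1. Let $p$ be a smooth positive probability density for which $\nabla\log p$ is bounded and Lipschitz. The diffusion with drift
\begin{equation}\label{eq:drift}
b=\tfrac12\amin^2\nabla\log p
\end{equation}
is reversible with invariant density $p$ (see for instance \cite[Chapter 1]{BGL}). It is therefore enough to construct two densities.

\medskip
$\bullet$ Construction of the priors. Let $\pi^{(0)}(z)=c_d\,\eta^de^{-\jp{\eta z}}$, where $0<\eta<1$ and $c_d$ is the normalizing constant. By \eqref{eq:drift}, its drift is $b^{(0)}(z)=-\frac12\amin^2\eta^2z/\jp{\eta z}$. Every derivative of $e^{-\jp z}$ is bounded. Using \eqref{eq:holder} with $l=1$, we can fix $\eta$ so small that
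\[
\pi^{(0)}\in\mathcal H_d(\beta,\mathcal L),\qquad\|\pi^{(0)}\|_\infty\le2^{-d-1},\qquad\|D_ib^{(0)}\|_\infty\le b_1/2\quad(1\le i\le d).
\]
Set $\tilde C=\amin^2\eta/8$ and $\tilde\rho=1/\eta$. Then $b^{(0)}(0)=0$, and $z\cdot b^{(0)}(z)\le-2\tilde C|z|$ for $|z|\ge\tilde\rho$. In particular $(a,b^{(0)})\in\Sigma$.

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. Put $s_k=2^kh_2$, and let $N$ be the number of integers $k\ge0$ with $s_k\le h_3$. Then $N\ge c(1+\log(h_3/h_2))$. Define
\[
g=\frac1N\sum_{k=0}^{N-1}g_k,\qquad g_k(x_0+z)=\chi\Big(\frac{z_1}{s_k}\Big)\chi\Big(\frac{z_2}{s_k}\Big)\prod_{i=3}^d\chi\Big(\frac{z_i}{h_i}\Big).
\]
We have $0\le g\le1$ and $g(x_0)=1$, and $g$ vanishes outside $x_0+[-1,1]^d$. Since $s_k\ge h_2\ge h_1$ and $h_i\ge h_2$ for $i\ge3$,
\begin{equation}\label{eq:derg}
\|D_i^mg\|_\infty\le C_mh_i^{-m},\qquad\|\nabla g\|_\infty\le Ch_2^{-1},\qquad\|\nabla^2g\|_\infty\le Ch_2^{-2}.
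\end{equation}

We next bound the energy of $g$. For $i=1,2$, the function $D_ig_k(x_0+z)$ vanishes unless $s_k/2<|z_1|\vee|z_2|<s_k$. These sets are disjoint, so the $D_ig_k$ are orthogonal in $L^2(dz)$, and each has squared norm at most $Ch_3\cdots h_d$. For $i\ge3$, we have $\|D_ig_k\|_2\le C(s_k/h_i)(h_3\cdots h_d)^{1/2}$ and $\sum_{k<N}s_k\le2h_i$, so the triangle inequality applies. Altogether,
\begin{equation}\label{eq:energy}
\int|\nabla g|^2\,dz\le C\,h_3\cdots h_d\Big(\frac1N+\frac1{N^2}\Big)\le\frac C{\Phi(h)} .
\end{equation}

For a small constant $\varepsilon\in(0,1)$, the second density is
\[
\pi^{(1)}=\frac{(1+\varepsilon\delta g)\,\pi^{(0)}}Z,\qquad Z=1+\varepsilon\delta\int g\,\pi^{(0)}\,dz\in\Big[1,\,1+\frac{\varepsilon\delta}2\Big].
\]
By \eqref{eq:drift}, its drift $b^{(1)}$ satisfies
\begin{equation}\label{eq:diffb}
b^{(1)}-b^{(0)}=\frac{\amin^2}2\,\frac{\varepsilon\delta\,\nabla g}{1+\varepsilon\delta g}.
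\end{equation}

\medskip
$\bullet$ Choice of the calibration. The constants below do not depend on $\varepsilon$ or $T$. By \eqref{eq:derg} and Leibniz' rule, \eqref{eq:holder} applies to $\varepsilon\delta g\pi^{(0)}$ with $l=h_i$ and $F=C\varepsilon\delta$. The resulting H\"older constant is $2C\varepsilon\delta h_i^{-\beta_i}=2C\varepsilon$. As $Z\ge1$, it follows that $\pi^{(1)}\in\mathcal H_d(\beta,2\mathcal L)$ for small $\varepsilon$.

By \eqref{eq:derg} and $\beta_2\ge2$, the difference \eqref{eq:diffb} and its first derivatives are bounded by
\[
C\varepsilon\delta h_2^{-2}=C\varepsilon\delta^{1-2/\beta_2}\le C\varepsilon .
\]
Once $C\varepsilon\le\min(b_0,b_1/2,\tilde C)$, the drift $b^{(1)}$ satisfies A1--A2. Hence $(a,b^{(1)})\in\Sigma$.

Let $\mathbb P_j$ be the law on $[0,T]$ of the stationary process with drift $b^{(j)}$. Both drifts are bounded, and $\pi^{(0)}/\pi^{(1)}\le Z$. Girsanov's theorem, \eqref{eq:diffb}, \eqref{eq:energy} and \eqref{eq:balance} give
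\begin{align*}
\KL(\mathbb P_0,\mathbb P_1)&=\int\pi^{(0)}\log\frac{\pi^{(0)}}{\pi^{(1)}}\,dz+\frac T{2\amin^2}\int|b^{(1)}-b^{(0)}|^2\,\pi^{(0)}\,dz\\
&\le\log Z+\frac{C\varepsilon^2T\delta^2}{\Phi(h)}\le\varepsilon+C\varepsilon^2 .
\end{align*}
Fix $\varepsilon$ small enough for the previous requirements and for this bound to be at most $\frac12$. By Pinsker's inequality, $\mathbb P_0$ and $\mathbb P_1$ are within total variation distance $\sqrt{\KL/2}\le\frac12$. Equivalently, $\int d\mathbb P_0\wedge d\mathbb P_1\ge\frac12$. On the other hand,
\[
\Delta:=\pi^{(1)}(x_0)-\pi^{(0)}(x_0)=\pi^{(0)}(x_0)\,\frac{1+\varepsilon\delta-Z}Z\ge\frac{\pi^{(0)}(x_0)\,\varepsilon\delta}3 .
\]
The two squared errors of any estimator add up to at least $\Delta^2/2$ at every observation. So its two risks add up to at least $\Delta^2/4$, and $\mathcal R_T\ge\Delta^2/8\ge c(x_0)\,v_T$.
\end{proof}

\appendix
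\section{Appendix: proof of technical results}

\subsection{Proof of Lemma \ref{lem:lyap}}

\begin{proof}
Let $U$ be $V$ or $V^2$, so that $U=e^{\kappa\jp z}$ with $0<\kappa\le\tilde C/a_0^2$. Then
\[
\frac{AU(z)}{U(z)}\le\kappa\Big(\frac{z\cdot b(z)}{\jp z}+\frac{\kappa a_0^2}2+\frac{d\,a_0^2}{2\jp z}\Big).
\]
By A2, the right side is at most $-\kappa\tilde C/4$ outside a fixed ball. By A1, it is at most $C$ inside that ball. Hence $AU\le C-cU$. It\^o's formula, localization and Fatou's lemma give $P_tU\le e^{-ct}U+C$. Integrating against $e^{-t}dt$ proves the first claim. For the second, invariance and Jensen's inequality give $\mu(U\wedge n)\le\mu\big((e^{-ct}U+C)\wedge n\big)$. Let $t\to\infty$ and then $n\to\infty$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:green}}

\begin{proof}
We shall estimate the mass of small balls. This suffices because, for a probability measure $\nu$, the measures with density $y\mapsto\nu(B(y,\varepsilon))/|B(y,\varepsilon)|$ converge weakly to $\nu$ as $\varepsilon\to0$. So an upper or lower bound on these densities by a locally integrable function passes to $\nu$, provided it holds for all small $\varepsilon$, locally uniformly in $y$.

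\medskip
$\bullet$ Radial test functions. Fix $y\in\R^d$. Put $S=a_0\,\tilde a(y)^{-1/2}$ and $r=r(\xi)=|S(\xi-y)|$, so that $|\xi-y|\le r\le C|\xi-y|$. For $\xi\ne y$ let
\[
\omega=\frac{S(\xi-y)}r,\qquad H=S\,\tilde a(\xi)\,S,\qquad\alpha=\omega\cdot H\omega\in[c,C].
\]
We have $\nabla r=S\omega$ and $\nabla^2r=S(I-\omega\omega^T)S/r$. For a $C^2$ function $\Psi$, it follows that
\begin{equation}\label{eq:radial}
A[\Psi(r)]=\frac\alpha2\Big[\Psi''(r)+\Big(\frac{d-1}r+\theta\Big)\Psi'(r)\Big],\qquad
\theta=\frac{\tr H-d\alpha}{\alpha r}+\frac{2\,b(\xi)\cdot S\omega}\alpha .
\end{equation}
Since $\tilde a$ is Lipschitz, $|H-a_0^2I|\le Cr$, and so $|\tr H-d\alpha|\le Cr$. Therefore $|\theta(\xi)|\le C\jp\xi$. The point is that $\theta$ is not singular at $y$.

Let $q(s)=1-(1-s^d)_+^2$. This $C^1$ function equals $1$ for $s\ge1$ and satisfies $0\le q(s)\le\min(1,2s^d)$. Given $\varepsilon\in(0,1)$ and a compactly supported $C^1$ weight $w\ge0$ on $[0,\infty)$, define
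\[
\psi(\xi)=\int_{r(\xi)}^\infty s^{1-d}\,q(s/\varepsilon)\,w(s)\,ds .
\]
The integrand is $C^1$ on $[0,\infty)$ and vanishes at $0$, so $\psi\in C_c^2(\R^d)$. By \eqref{eq:radial},
\begin{equation}\label{eq:key}
-A\psi=\frac\alpha2\Big[\,2d\,\varepsilon^{-d}\Big(1-\frac{r^d}{\varepsilon^d}\Big)_+w(r)+r^{1-d}\,q(r/\varepsilon)\,\big(w'(r)+\theta w(r)\big)\Big].
\end{equation}
The first term is an approximate point mass at $y$. The sign of the second is controlled by the choice of $w$. The inequalities that we derive from \eqref{eq:key} extend to $\xi=y$ by continuity.

\medskip
$\bullet$ Proof of (i). Choose $\Lambda=C\jp y\ge2$ such that $|\theta|\le\Lambda$ on $\{r\le1\}$. Fix a $C^1$ function $w_0\ge0$ that equals $e^s$ on $[0,1]$ and vanishes on $[2,\infty)$. Take $w(s)=w_0(\Lambda s)$ and $\varepsilon<1/\Lambda$. Where $r\le1/\Lambda$, we have $w\ge1$ and $w'+\theta w=(\Lambda+\theta)w\ge0$. Where $1/\Lambda\le r\le2/\Lambda$, we have $r^{1-d}|w'+\theta w|\le C\Lambda^d$. Beyond $2/\Lambda\le1$, the weight vanishes. Hence
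\[
0\le\psi\le C\,G(\cdot-y),\qquad\varepsilon^{-d}\,\one_{\{r<\varepsilon/2\}}\le C\big(-A\psi\big)+C\jp y^d\,\one_{\{r\le1\}} .
\]
Integrate the second inequality against $R(z,\cdot)$ and against $\mu$. By \eqref{eq:ito}, $R(-A\psi)=\psi-R\psi\le\psi$ and $\mu(A\psi)=0$. We obtain
\begin{align*}
\varepsilon^{-d}R\big(z,B(y,c\varepsilon)\big)&\le C\big(G(z-y)+\jp y^d\big),\\
\varepsilon^{-d}\mu\big(B(y,c\varepsilon)\big)&\le C\jp y^d\,\mu\big(\{|\xi-y|\le1\}\big)\le C\jp y^d\,V(y)^{-2},
\end{align*}
where the last step uses $\mu(V^2)\le C$. Letting $\varepsilon\to0$ proves (i).

\medskip
$\bullet$ Proof of (ii). Here the constants may also depend on $B$. Choose $L\ge2$ such that $r(z)\le L/2$ for all $y,z\in B$. Take $w(s)=(1-s/L)_+^n$, so that $w'\le-(n/L)w$. On $\{r\le L\}$ we have $|\theta|\le C$ and $\alpha\ge c$. We can therefore fix $n\ge2$ so large that
\[
\tfrac\alpha2\,(w'+\theta w)\le-Lw .
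\]
Where $r\ge\varepsilon$, \eqref{eq:key} then gives $A\psi\ge Lr^{1-d}w(r)\ge\psi$. The last inequality holds because $s^{1-d}w(s)$ is nonincreasing and vanishes for $s\ge L$. Where $r<\varepsilon$, \eqref{eq:key} gives $-A\psi\le C\varepsilon^{-d}$, while $\psi\le2L\varepsilon^{1-d}$ because $s^{1-d}q(s/\varepsilon)\le2\varepsilon^{1-d}$. Thus
\[
\psi-A\psi\le C\varepsilon^{-d}\,\one_{B(y,\varepsilon)} .
\]
For $y,z\in B$, we conclude from \eqref{eq:ito} that
\[
0<\int_{L/2}^Ls^{1-d}w(s)\,ds\le\psi(z)=R(\psi-A\psi)(z)\le C\varepsilon^{-d}R\big(z,B(y,\varepsilon)\big).
\]
Letting $\varepsilon\to0$ proves (ii).
\end{proof}

\subsection{Proof of Lemma \ref{lem:osc}}

\begin{proof}
By homogeneity, it is enough to assume $\|Rf\|_\infty\le\frac12$ and to show that $u=R_\lambda f$ satisfies $|u-\mu(u)|\le CV$. Since $u$ is bounded, there is a smallest $M\in[0,\infty)$ such that
\begin{equation}\label{eq:M}
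u(\xi)-u(\xi')\le M+V(\xi)+V(\xi')\qquad\text{for all }\xi,\xi'\in\R^d .
\end{equation}
We claim that $M\le C$. Integrating \eqref{eq:M} against $\mu$ in either variable then proves the lemma, because $V\ge1$ and $\mu(V)\le C$.

By Lemma \ref{lem:lyap}, there are a constant $C_0$ and an open ball $B$, both uniform in $(a,b)$, such that
\[
RV-V\le C_0\ \text{ everywhere},\qquad RV-V\le-C_0-2\ \text{ outside }B .
\]
Fix $z,z'\in\R^d$. If both lie in $B$, Lemma \ref{lem:green}(ii) provides a measure $\nu$, dominated by both $R(z,\cdot)$ and $R(z',\cdot)$, whose mass $|\nu|$ is a uniform constant $p\in(0,1)$. Otherwise let $\nu=0$. Integrating \eqref{eq:M} against $(R(z,\cdot)-\nu)\otimes(R(z',\cdot)-\nu)/(1-|\nu|)$ gives
\[
Ru(z)-Ru(z')\le(1-|\nu|)M+RV(z)+RV(z').
\]
The right side is nonnegative, and the resolvent identity reads $u=Rf+(1-\lambda)Ru$. Therefore
\begin{align*}
u(z)-u(z')-V(z)-V(z')&\le1+(1-|\nu|)M+(RV-V)(z)+(RV-V)(z')\\
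&\le\max\big\{M-1,\ 1+2C_0+(1-p)M\big\}.
\end{align*}
If $M>0$, the supremum of the left side over $z,z'$ equals $M$. This forces $M\le(1+2C_0)/p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amo} C. Amorino. Rate of estimation for the stationary distribution of jump-processes over anisotropic H\"older classes. \emph{Electron. J. Stat.} 15 (2021), 5067--5116.

\bibitem{AG} C. Amorino and A. Gloter. Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic H\"older classes. arXiv:2110.02774. Theorem numbers refer to the revised version, which includes the adaptive results.

\bibitem{AN} C. Amorino and E. Nualart. Optimal convergence rates for the invariant density estimation of jump-diffusion processes. arXiv:2101.08548.

\bibitem{BCG} D. Bakry, P. Cattiaux and A. Guillin. Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e. \emph{J. Funct. Anal.} 254 (2008), 727--759.

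\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{Bass} R. F. Bass. Using stochastic comparison to estimate Green's functions. \emph{S\'eminaire de Probabilit\'es} 23 (1989), 421--425.

\bibitem{CW} Z.-Q. Chen and J.-M. Wang. Green function estimates for second order elliptic operators in non-divergence form with Dini continuous coefficients. \emph{Electron. J. Probab.} 28 (2023), paper 36.

\bibitem{DR} A. Dalalyan and M. Reiss. Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007), 25--47.

\bibitem{DST} N. Dexheimer, C. Strauch and L. Trottner. Mixing it up: a general framework for Markovian statistics. arXiv:2011.00308.

\bibitem{GS} D. Gilbarg and J. Serrin. On isolated singularities of solutions of second order elliptic differential equations. \emph{J. Analyse Math.} 4 (1955/56), 309--340.

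\bibitem{GM} P. W. Glynn and S. P. Meyn. A Liapounov bound for solutions of the Poisson equation. \emph{Ann. Probab.} 24 (1996), 916--931.

\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{KV} C. Kipnis and S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{Kut} Yu. A. Kutoyants. \emph{Statistical Inference for Ergodic Diffusion Processes}. Springer, 2004.

\bibitem{MPZ} S. Menozzi, A. Pesce and X. Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272 (2021), 330--369.

\bibitem{Set} S. Sethuraman. Central limit theorems for additive functionals of the simple exclusion process. \emph{Ann. Probab.} 28 (2000), 277--302.

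\bibitem{Str} C. Strauch. Adaptive invariant density estimation for ergodic diffusions over anisotropic classes. \emph{Ann. Statist.} 46 (2018), 3451--3480.

\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\end{thebibliography}

\end{document}
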